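\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\tnorm}[1]{|\!|\!|{#1}|\!|\!|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\ideal}[1]{\mathcal{I}({#1})}
\newcommand{\weaks}{weak$^\ast$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

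\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Supports and rotund norms in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lipschitz-free space $\lipfree{M}$ admits an equivalent locally uniformly rotund norm, with no restriction on the size or the geometry of $M$. It follows that every metric space embeds almost isometrically, and every snowflake isometrically, into a locally uniformly rotund Banach space. The norm is built from supports, which we extend to nonlinear \weaks{} continuous functions on the unit ball of $\Lip_0(M)$. We also show that every subspace of $\lipfree{M}$ of uncountable density $\kappa$ contains a copy of $\ell_1(\kappa)$ that is complemented in $\lipfree{M}$, with absolute constants.
\end{abstract}

\subjclass[2020]{Primary 46B03, 46B26; Secondary 46B20, 46B80}

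\keywords{Lipschitz-free space, support, locally uniformly rotund norm, non-separable Banach space, lifting property}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the best Lipschitz constant $\lipnorm{\cdot}$. The evaluation functionals $\delta(x)$, $x\in M$, form an isometric copy of $M$ in $\Lip_0(M)^*$. Their closed span is the \emph{Lipschitz-free space} $\lipfree{M}$, whose dual is $\Lip_0(M)$. Standard references are \cite{GK} and \cite{Weaver}.

The extreme points of the unit ball of $\lipfree{M}$ are now known. For complete $M$, Aliaga and Perneck\'a \cite{AP} proved that a \emph{molecule} $(\delta(p)-\delta(q))/d(p,q)$ is extreme exactly when no third point lies metrically between $p$ and $q$, and together with Smith \cite{APS} they showed that there are no other extreme points. The canonical norm is therefore very far from rotund. Indeed, its ball has no extreme points at all when $M$ is geodesic.

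One may ask whether this lack of convexity belongs to the canonical norm only, or to the isomorphism class of $\lipfree{M}$. Recall that a norm is \emph{locally uniformly rotund} (LUR) if $\norm{x_r-x}\to 0$ whenever $\norm{x_r}=\norm{x}=1$ and $\norm{x+x_r}\to 2$. Every point of the sphere of such a norm is strongly exposed. Separable spaces have equivalent LUR norms by Kadec's theorem, but $\ell_\infty$ has none, and $\ell_\infty/c_0$ does not even have an equivalent rotund norm (see Chapter II of \cite{DGZ}). Both spaces are linear quotients and Lipschitz retracts of their Lipschitz-free spaces.

To our knowledge, LUR norms on non-separable free spaces have so far been obtained from projections, through the Plichko property. H\'ajek and Quilis \cite{HQ} proved that $\lipfree{X}$ is Plichko when the Banach space $X$ is, and Guirao, Montesinos and Quilis \cite{GMQ} added further classes, such as $\mathbb{R}$-trees. These works leave open whether all free spaces are Plichko. Our main result settles the renorming problem in full, without any use of projections.

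\begin{theorem}
\label{tm:main}
For every pointed metric space $M$ and every $\varepsilon>0$, there is a locally uniformly rotund norm $\tnorm{\cdot}$ on $\lipfree{M}$ such that $\norm{\mu}\leq\tnorm{\mu}\leq(1+\varepsilon)\norm{\mu}$ for all $\mu\in\lipfree{M}$.
\end{theorem}

\noindent In particular, every metric space embeds with distortion arbitrarily close to $1$ into a LUR Banach space. We will in fact renorm the larger space of all \weaks{} continuous functions on $B_{\Lip_0(M)}$ (see Theorem \ref{tm:ck}). The key observation is that the \emph{supports} introduced in \cite{AP}, and extended to all complete spaces in \cite{APPP}, can do the work of a projectional resolution of the identity. The open subsets of $M$ give a family of seminorms that detect supports, and a $\sigma$-disjoint base turns them into a $c_0$ family. These seminorms are then combined as in the classical constructions of Troyanski \cite{Troyanski} and Zizler \cite{Zizler}.

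Our second result concerns the non-separable subspaces of $\lipfree{M}$. H\'ajek and Novotn\'y \cite{HN} proved that $\lipfree{M}$ itself contains a complemented copy of $\ell_1(\dens M)$ for infinite $M$. Much less was known about its subspaces. Extending a result from \cite{GK}, Kalton \cite{Kalton} proved that weakly precompact subsets of $\lipfree{M}$ are separable, so that every non-separable subspace contains $\ell_1$ (see also \cite{ANPP}). We show that the conclusion of H\'ajek and Novotn\'y holds for all non-separable subspaces.

\begin{theorem}
\label{tm:subspaces}
Let $M$ be a pointed metric space and let $Y$ be a closed subspace of $\lipfree{M}$ of uncountable density $\kappa$. Then there are operators $J\colon\ell_1(\kappa)\to Y$ and $T\colon\lipfree{M}\to\ell_1(\kappa)$ such that $TJ$ is the identity, $\norm{J}\leq 1$ and $\norm{T}\leq 20$.
\end{theorem}

\noindent No assumption is made on the cofinality of $\kappa$. Uncountability is essential, since every separable Banach space embeds into its own free space \cite{GK}.

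\section{Preliminaries}

All Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $\dens$ denotes the density character. Passing to the completion does not change $\lipfree{M}$, so from now on $M$ is a complete pointed metric space. For $N\subset M$ we write
$$
\lipfree{N}=\overline{\lspan}\,\delta(N)
\quad\text{and}\quad
\ideal{N}=\set{f\in\Lip_0(M): f=0\text{ on }N},
$$
so that $\lipfree{N}^\perp=\ideal{N}$ and $\ideal{N}_\perp=\lipfree{N}$. As $\delta(0)=0$, it makes no difference whether $N$ contains the base point. The following intersection theorem was proved in \cite{AP} for bounded $M$, and in general in Theorem 2.1 of \cite{APPP}.

\begin{theorem}
\label{tm:intersection}
For every family $(N_i)$ of closed subsets of $M$ we have $\bigcap_i\lipfree{N_i}=\mathcal{F}\left(\bigcap_i N_i\right)$.
\end{theorem}

Thus, for each $\mu\in\lipfree{M}$ there is a smallest closed set $N$ such that $\mu\in\lipfree{N}$, called the support of $\mu$. We will also need a standard estimate.

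\begin{lemma}
\label{lm:disjoint}
Let $g_i\in\Lip_0(M)$, $i\in I$, be such that $\lipnorm{g_i}\leq L$ and the sets $\set{g_i\neq 0}$ are pairwise disjoint. Then $\sum_{i}\abs{\duality{\mu,g_i}}\leq 2L\norm{\mu}$ for every $\mu\in\lipfree{M}$.
\end{lemma}

\begin{proof}
Let $g$ be a finite sum of the form $\sum\pm g_i$. At most two terms contribute to any difference $g(x)-g(y)$, so $\lipnorm{g}\leq 2L$. Now choose the signs so that $\duality{\mu,\pm g_i}\geq 0$.
\end{proof}

For a seminorm $p$ on a Banach space, denote
$$
Q_p(x,y)=2p(x)^2+2p(y)^2-p(x+y)^2 .
$$
The triangle inequality gives $Q_p(x,y)\geq(p(x)-p(y))^2$. A norm $p$ is LUR if and only if $Q_p(x,x_r)\to0$ implies $x_r\to x$ (see Section II.1 of \cite{DGZ}). We will use the following elementary facts about a sequence with $Q_p(x,x_r)\to 0$:
\begin{enumerate}[label={\upshape{(Q\arabic*)}}]
\item \label{Q1} $p(x_r)\to p(x)$ and $p(x+x_r)\to 2p(x)$.
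\item \label{Q2} If $p^2=\sum_i c_ip_i^2$ with $c_i>0$ and seminorms $p_i$, then $Q_{p_i}(x,x_r)\to0$ for each $i$.
\item \label{Q3} If $p=\abs{x^*}$ for a linear functional $x^*$, then $x^*(x_r-x)\to0$.
\end{enumerate}

Finally, we recall two classical theorems. By Stone's theorem, $M$ has a base $\bigcup_{n\in\mathbb{N}}\mathcal{B}_n$ such that each $\mathcal{B}_n$ consists of pairwise disjoint non-empty open sets (see Section 4.4 of \cite{Engelking}). The second one is a case of Hajnal's free set theorem \cite{Hajnal}.

\begin{theorem}
\label{tm:free_set}
Let $I$ be an uncountable set and let $E(\alpha)\subset I$ be finite for each $\alpha\in I$. Then there is $I'\subset I$ with $\abs{I'}=\abs{I}$ such that $\beta\notin E(\alpha)$ for all distinct $\alpha,\beta\in I'$.
\end{theorem}

\section{Supports of nonlinear functionals}

In this section, $K$ denotes $B_{\Lip_0(M)}$ with the \weaks{} topology. This is a compact space, and its topology is that of pointwise convergence on $M$. We regard $\lipfree{M}$ as a subspace of $C(K)$ in the usual isometric way.

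\begin{definition}
For $\Phi\in C(K)$ and an open set $U\subset M$, let
$$
p_U(\Phi)=\tfrac12\sup\set{\abs{\Phi(f)-\Phi(g)}: f,g\in K,\ f=g\text{ on }M\setminus U}.
$$
The \emph{support} of $\Phi$ is the closed set
$$
\supp(\Phi)=M\setminus\bigcup\set{U\subset M\text{ open}: p_U(\Phi)=0}.
$$
\end{definition}

Each $p_U$ is a pointwise lower semicontinuous seminorm on $C(K)$, and $p_U\leq\norm{\cdot}_\infty$. For $\mu\in\lipfree{M}$, the Hahn-Banach theorem gives $p_U(\mu)=\dist(\mu,\lipfree{M\setminus U})$, so we recover the usual support. Our first lemma says that only finitely many disjoint open sets can have a large influence on $\Phi$.

\begin{lemma}
\label{lm:c0}
Let $\mathcal{U}$ be a family of pairwise disjoint open subsets of $M$, let $\Phi\in C(K)$ and $\varepsilon>0$. Then $p_U(\Phi)\geq\varepsilon$ for only finitely many $U\in\mathcal{U}$.
\end{lemma}

\begin{proof}
Since $\Phi$ is uniformly continuous on $K$, there is a finite set $F\subset M$ such that $\abs{\Phi(f)-\Phi(g)}\leq\varepsilon$ whenever $f,g\in K$ agree on $F$. Hence $p_U(\Phi)\leq\varepsilon/2$ unless $U$ meets $F$.
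\end{proof}

It is not obvious that $\Phi$ depends only on the values taken on its support. Two functions in $K$ that agree there need not be connected by finitely many local modifications within $K$. We get around this by reducing to the linear case.

\begin{proposition}
\label{pr:support}
Let $\Phi\in C(K)$. If $f,g\in K$ agree on $\supp(\Phi)$, then $\Phi(f)=\Phi(g)$.
\end{proposition}

\begin{proof}
Let $K^\circ=\set{f\in K:\lipnorm{f}<1}$. Let $Z$ be the set of all $h\in\Lip_0(M)$ such that, for each $f\in K^\circ$, the equality $\Phi(f+th)=\Phi(f)$ holds for all sufficiently small $\abs{t}$. Clearly $Z$ is closed under scalar multiplication. Moreover,
\begin{equation}
\label{eq:invariance}
\Phi(f+h)=\Phi(f)\quad\text{whenever }h\in Z\text{ and }f,f+h\in K^\circ,
\end{equation}
because $K^\circ$ is convex and so $t\mapsto\Phi(f+th)$ is locally constant on $[0,1]$. If $h,h'\in Z$, $f\in K^\circ$ and $\abs{t}$ is small, two applications of \eqref{eq:invariance} yield $\Phi(f+th+th')=\Phi(f)$. Thus $Z$ is a linear subspace.

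Let $(h_i)$ be a net in $Z\cap K$ that converges \weaks{} to $h$. For $f\in K^\circ$ and $\abs{t}<1-\lipnorm{f}$ we have $\Phi(f+th_i)=\Phi(f)$ by \eqref{eq:invariance}, and so $\Phi(f+th)=\Phi(f)$ by continuity. Hence $Z\cap K$ is \weaks{} closed, and then so is $Z$ by the Krein-\v{S}mulian theorem.

If $U$ is open and $p_U(\Phi)=0$, then $\ideal{M\setminus U}\subset Z$, and therefore $Z_\perp\subset\lipfree{M\setminus U}$. Intersecting over all such $U$, we get $Z_\perp\subset\lipfree{\supp(\Phi)}$ from Theorem \ref{tm:intersection}. It follows that
$$
Z=(Z_\perp)^\perp\supset\ideal{\supp(\Phi)} .
$$
Now let $f,g\in K$ agree on $\supp(\Phi)$. Then $g-f\in Z$, so \eqref{eq:invariance} gives $\Phi(tf)=\Phi(tg)$ for $0<t<1$. Let $t\to 1$ to finish the proof.
\end{proof}

\begin{corollary}
\label{cr:algebra}
Let $\Phi\in C(K)$ and let $D\subset M$ be such that $\supp(\Phi)\subset\overline{D}$. Then $\Phi$ belongs to the closed unital subalgebra of $C(K)$ generated by $\delta(D)$.
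\end{corollary}

\begin{proof}
By the Stone-Weierstrass theorem, this subalgebra consists of those $\Psi\in C(K)$ such that $\Psi(f)=\Psi(g)$ whenever $f=g$ on $D$. Such $f$ and $g$ also agree on $\overline{D}$, so Proposition \ref{pr:support} applies.
\end{proof}

\section{Rotund norms}

We will use a version of the Troyanski-Zizler theorem in which seminorms replace operators. Statements of this type are part of the nonlinear transfer theory of Molt\'o, Orihuela, Troyanski and Valdivia \cite{MOTV}, and oscillation seminorms have been used to renorm other $C(K)$ spaces, for instance in \cite{HMO}. We give a direct proof of the form that we need. The way in which the finite set $A$ is singled out follows Deville's lemma (see Section VII.1 of \cite{DGZ}).

\begin{proposition}
\label{pr:criterion}
Let $K$ be any compact Hausdorff space. Let $p_\gamma\leq\norm{\cdot}_\infty$, $\gamma\in\Gamma$, be pointwise lower semicontinuous seminorms on $C(K)$. For each finite $A\subset\Gamma$ let $X_A$ be a separable subspace of $C(K)$, with $X_A\subset X_B$ when $A\subset B$. Suppose that for every $x\in C(K)$:
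\begin{enumerate}[label={\upshape{(\roman*)}}]
\item \label{it:c0} $(p_\gamma(x))_{\gamma\in\Gamma}\in c_0(\Gamma)$, and
\item \label{it:approx} $x$ lies in the closure of the union of the spaces $X_A$, where $A$ runs over the finite subsets of $\set{\gamma\in\Gamma:p_\gamma(x)>0}$.
\end{enumerate}
Then for each $\varepsilon>0$ there is a pointwise lower semicontinuous LUR norm $\tnorm{\cdot}$ on $C(K)$ with $\norm{\cdot}_\infty\leq\tnorm{\cdot}\leq(1+\varepsilon)\norm{\cdot}_\infty$.
\end{proposition}

\begin{proof}
For each finite $A\subset\Gamma$, choose finite-dimensional subspaces $E_{A,1}\subset E_{A,2}\subset\ldots$ of $X_A$ with dense union. Choose also points $w_{A,n}\in K$ such that $\norm{y}_\infty=\sup_n\abs{y(w_{A,n})}$ for all $y\in X_A$. For integers $k\geq0$ and $m\geq1$, define seminorms by
\begin{align*}
q_A(x)^2&=\sum_{n=1}^\infty 2^{-n-1}\left(\dist(x,E_{A,n})^2+x(w_{A,n})^2\right),\\
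N_{A,m}(x)^2&=\sum_{\gamma\in A}p_\gamma(x)^2+\frac1m\,q_A(x)^2,\\
\theta_{k,m}(x)&=\sup\set{N_{A,m}(x): A\subset\Gamma,\ \abs{A}\leq k}.
\end{align*}
Then $q_A(x)\leq\norm{x}_\infty$ and $\theta_{k,m}(x)^2\leq(k+1)\norm{x}_\infty^2$. Hence the norm given by
$$
\tnorm{x}^2=\norm{x}_\infty^2+\varepsilon\sum_{k=0}^\infty\sum_{m=1}^\infty\frac{2^{-k-m-1}}{k+1}\,\theta_{k,m}(x)^2
$$
satisfies the required inequalities.

To see that it is pointwise lower semicontinuous, it suffices to check this for the distance to a finite-dimensional subspace $E$. Suppose that $x_i\to x$ pointwise and $\norm{x_i-e_i}_\infty\leq c$ with $e_i\in E$. Finitely many points of $K$ separate the elements of $E$, so the net $(e_i)$ is eventually bounded. Any of its cluster points $e\in E$ satisfies $\norm{x-e}_\infty\leq c$, as needed.

Now suppose that $Q_{\tnorm{\cdot}}(x,x_r)\to0$. For $s>0$ let $A(s)=\set{\gamma\in\Gamma:p_\gamma(x)\geq s}$, which is finite by \ref{it:c0}.

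\begin{claim}
If $s>0$ and $A=A(s)$, then $Q_{q_A}(x,x_r)\to0$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $k=\abs{A}$. By \ref{it:c0}, there is $t\in[0,s)$ such that $p_\gamma(x)\leq t$ for all $\gamma\notin A$. Put $c=s^2-t^2$. If $B\neq A$ and $\abs{B}\leq k$, then $A\setminus B$ is non-empty and $\abs{B\setminus A}\leq\abs{A\setminus B}$, so
$$
\sum_{\gamma\in B}p_\gamma(x)^2\leq\sum_{\gamma\in A}p_\gamma(x)^2-c .
$$
Fix $m$ with $\norm{x}_\infty^2/m\leq c/2$, and abbreviate $\theta=\theta_{k,m}$ and $N_B=N_{B,m}$. We obtain
\begin{equation}
\label{eq:gap}
N_B(x)^2\leq\theta(x)^2-c/2\quad\text{whenever }\abs{B}\leq k\text{ and }B\neq A.
\end{equation}
By \ref{Q2} we have $Q_\theta(x,x_r)\to0$, so $\theta(x_r)\to\theta(x)$ and $\theta(x+x_r)\to2\theta(x)$ by \ref{Q1}. Choose sets $A_r$ with $\abs{A_r}\leq k$ and $N_{A_r}(x+x_r)\geq\theta(x+x_r)-1/r$. Then
$$
N_{A_r}(x)\geq N_{A_r}(x+x_r)-\theta(x_r)\longrightarrow\theta(x),
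$$
and \eqref{eq:gap} forces $A_r=A$ for all large $r$. Thus $N_A(x+x_r)\to2\theta(x)$, and
$$
0\leq Q_{N_A}(x,x_r)\leq2\theta(x)^2+2\theta(x_r)^2-N_A(x+x_r)^2\longrightarrow0 .
$$
Another application of \ref{Q2} proves the Claim.
\end{proof}

Let $\eta>0$. By \ref{it:approx} and the monotonicity of the spaces $X_A$, there are $s>0$ and $n\in\mathbb{N}$ such that $\dist(x,E)<\eta$, where $A=A(s)$ and $E=E_{A,n}$. The Claim and \ref{Q1}--\ref{Q3} give
$$
\dist(x_r,E)\to\dist(x,E)\qquad\text{and}\qquad(x_r-x)(w_{A,j})\to0\quad\text{for every }j .
$$
So for large $r$ we can write $x_r-x=e_r+z_r$ with $e_r\in E$ and $\norm{z_r}_\infty<2\eta$. Since $E$ is finite-dimensional, there is $l$ such that $\norm{e}_\infty\leq2\max_{j\leq l}\abs{e(w_{A,j})}$ for all $e\in E$. Hence $\limsup_r\norm{e_r}_\infty\leq4\eta$ and $\limsup_r\norm{x_r-x}_\infty\leq6\eta$. As $\eta$ was arbitrary, $x_r\to x$.
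\end{proof}

We can now prove the main result of this section. Theorem \ref{tm:main} follows from it by restricting the norm to $\lipfree{M}$.

\begin{theorem}
\label{tm:ck}
Let $K=(B_{\Lip_0(M)},w^*)$ and $\varepsilon>0$. Then $C(K)$ admits a pointwise lower semicontinuous LUR norm $\tnorm{\cdot}$ such that $\norm{\cdot}_\infty\leq\tnorm{\cdot}\leq(1+\varepsilon)\norm{\cdot}_\infty$.
\end{theorem}

\begin{proof}
Let $\bigcup_n\mathcal{B}_n$ be a base of $M$ as in Section 2, and let $\Gamma=\set{(n,U):n\in\mathbb{N},\ U\in\mathcal{B}_n}$. For $\gamma=(n,U)\in\Gamma$, put $p_\gamma=p_U/n$ and pick a point $x_\gamma\in U$. For finite $A\subset\Gamma$, let $X_A$ be the unital subalgebra of $C(K)$ generated by $\set{\delta(x_\gamma):\gamma\in A}$. It is separable and increases with $A$. We check the two conditions of Proposition \ref{pr:criterion} for a given $\Phi\in C(K)$.

If $p_{(n,U)}(\Phi)\geq s>0$, then $n\leq\norm{\Phi}_\infty/s$. For each such $n$ there are only finitely many possible sets $U$, by Lemma \ref{lm:c0}. This proves \ref{it:c0}.

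Let $D=\set{x_\gamma:p_\gamma(\Phi)>0}$. Given $x\in\supp(\Phi)$ and $r>0$, there is $\gamma=(n,U)\in\Gamma$ such that $U$ contains $x$ and lies within distance $r$ of $x$. Then $p_\gamma(\Phi)>0$ by the definition of the support, so $x_\gamma\in D$ and $d(x,x_\gamma)\leq r$. Therefore $\supp(\Phi)\subset\overline{D}$. The union in \ref{it:approx} is the unital algebra generated by $\delta(D)$, and its closure contains $\Phi$ by Corollary \ref{cr:algebra}.
\end{proof}

We collect some consequences. Recall that a Banach space $X$ has the \emph{Lipschitz lifting property} if the quotient map $\beta\colon\lipfree{X}\to X$ given by $\beta\delta(x)=x$ has a bounded linear right inverse \cite{GK}. A compact space $K$ has the \emph{Namioka property} if every separately continuous real function on $B\times K$, where $B$ is a Baire space, is jointly continuous at each point of $G\times K$ for some dense $G_\delta$ set $G\subset B$.

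\begin{corollary}
\label{cr:consequences}
\leavevmode
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item For each $\varepsilon>0$, every metric space embeds into a LUR Banach space with distortion at most $1+\varepsilon$.
\item Every Banach space with the Lipschitz lifting property has an equivalent LUR norm.
\item The weak and the norm topology of $\lipfree{M}$ have the same Borel sets.
\item $(B_{\Lip_0(M)},w^*)$ has the Namioka property.
\item There is a LUR Banach space that is Lipschitz isomorphic to a Banach space with no equivalent rotund norm.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) use the embedding $\delta$, and for (b) note that such a space $X$ is isomorphic to a subspace of $\lipfree{X}$. Statement (c) holds in every space with an equivalent LUR norm \cite{Edgar}. Statement (d) holds for every compact $K$ such that $C(K)$ has an equivalent pointwise lower semicontinuous LUR norm (see Section VII.7 of \cite{DGZ}). For (e), take $X=\ell_\infty/c_0$. The map $\mu\mapsto(\beta\mu,\mu-\delta(\beta\mu))$ is a Lipschitz isomorphism of $\lipfree{X}$ onto $X\oplus\ker\beta$, and the latter space contains $X$.
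\end{proof}

The embedding in (a) cannot always be isometric, because two points of a rotund space have only one midpoint. It can be made isometric when the triangle inequality in $M$ is strict in a uniform way. Denote $\varepsilon_d(x;p,q)=d(p,x)+d(x,q)-d(p,q)$.

\begin{corollary}
\label{cr:isometric}
Suppose that there is $C\geq1$ such that
\begin{equation}
\label{eq:concave}
\min\set{d(x,p),d(x,q)}\leq C\,\varepsilon_d(x;p,q)
\end{equation}
for all $x,p,q\in M$. Then $\lipfree{M}$ has an equivalent LUR norm for which $\delta$ is an isometry. This applies to every ultrametric space, and to every snowflake $(M,d^\alpha)$ with $0<\alpha<1$.
\end{corollary}

\begin{proof}
Let $\tnorm{\cdot}$ be given by Theorem \ref{tm:main} for $\varepsilon=1$, and consider the metric $e(x,y)=\tnorm{\delta(x)-\delta(y)}$. Then $d\leq e\leq2d$, and so
$$
\varepsilon_e(x;p,q)\leq2\min\set{e(x,p),e(x,q)}\leq4C\,\varepsilon_d(x;p,q).
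$$
With $t=1/(4C)$, it follows that $\rho=d-te$ is a metric and $d/2\leq\rho\leq d$. Hence $\lipfree{M,\rho}$ is the space $\lipfree{M}$ with an equivalent norm $\norm{\cdot}_\rho$. Put
$$
N(\mu)=t\tnorm{\mu}+\norm{\mu}_\rho .
$$
This is an equivalent norm, and $N(\delta(x)-\delta(y))=d(x,y)$ for all $x,y\in M$.

Suppose that $N(\mu_r)=N(\mu)=1$ and $N(\mu+\mu_r)\to2$. Let $a=\tnorm{\mu}$, $a_r=\tnorm{\mu_r}$, $u=\mu/a$ and $u_r=\mu_r/a_r$. Then
$$
\min\set{a,a_r}\left(2-\tnorm{u+u_r}\right)\leq a+a_r-\tnorm{\mu+\mu_r}\leq\frac{2-N(\mu+\mu_r)}{t}\longrightarrow0 .
$$
The numbers $a_r$ are bounded away from $0$, so $u_r\to u$. Therefore $\mu_r=u_r/N(u_r)\to u/N(u)=\mu$, and $N$ is LUR.

Ultrametrics satisfy \eqref{eq:concave} with $C=1$. For snowflakes we may take $C=1/(2-2^\alpha)$, since $a^\alpha+b^\alpha-(a+b)^\alpha\geq(2-2^\alpha)a^\alpha$ for $0\leq a\leq b$ by concavity.
\end{proof}

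\section{Non-separable subspaces}

We will deduce Theorem \ref{tm:subspaces} from a statement about bounded sets. As in \cite{HN}, the copy of $\ell_1(\kappa)$ is produced by disjointly supported Lipschitz functions. Here the supports cannot be chosen in advance and they may occur at all scales. The point of the proof is that, along a well-ordering, each of them meets only finitely many of the earlier ones.

\begin{proposition}
\label{pr:l1}
Let $\kappa$ be an uncountable cardinal, $\theta>0$ and $W\subset B_{\lipfree{M}}$. Suppose that for every closed $N\subset M$ with $\dens N<\kappa$ there is $\mu\in W$ such that $\dist(\mu,\lipfree{N})>\theta$. Then there are a set $I$ of cardinality $\kappa$, elements $\mu_\alpha\in W$ for $\alpha\in I$, and an operator $T\colon\lipfree{M}\to\ell_1(I)$ such that $\norm{T}\leq9/\theta$ and $T\mu_\alpha=e_\alpha$ for all $\alpha\in I$.
\end{proposition}

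\begin{proof}
We construct $\mu_\alpha\in W$, finite sets $A_\alpha\subset M$ and $\nu_\alpha\in\lspan\delta(A_\alpha)$ by recursion on $\alpha<\kappa$. At step $\alpha$, let $N_\alpha$ be the closure of $\set{0}\cup\bigcup_{\beta<\alpha}A_\beta$. Since $\dens N_\alpha<\kappa$, there is $\mu_\alpha\in W$ with $\dist(\mu_\alpha,\lipfree{N_\alpha})>\theta$. Choose $A_\alpha$ and $\nu_\alpha$ so that
$$
\norm{\mu_\alpha-\nu_\alpha}\leq\theta/72\qquad\text{and}\qquad\dist(\nu_\alpha,\lipfree{N_\alpha})>\theta .
$$

By the Hahn-Banach theorem, there is $f_\alpha\in\ideal{N_\alpha}$ with $\lipnorm{f_\alpha}\leq1$ and $\duality{\nu_\alpha,f_\alpha}>\theta$. The sets $B_\alpha=A_\alpha\setminus N_\alpha$ are non-empty and pairwise disjoint. For $a\in B_\alpha$ put $\rho(a)=d(a,N_\alpha)>0$. Then $\abs{f_\alpha(a)}\leq\rho(a)$, and
\begin{equation}
\label{eq:later}
\rho(a)\leq d(a,b)\quad\text{whenever }a\in B_\alpha,\ b\in B_\beta\text{ and }\beta<\alpha .
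\end{equation}
Define
$$
h_\alpha(x)=\max_{a\in B_\alpha}\max\set{\rho(a)-4d(x,a),0},\qquad
g_\alpha=\max\set{-h_\alpha,\min\set{f_\alpha,h_\alpha}},
$$
and $V_\alpha=\set{h_\alpha>0}$. The function $g_\alpha$ is $4$-Lipschitz and vanishes on $N_\alpha$ and outside of $V_\alpha$. It agrees with $f_\alpha$ on $A_\alpha$, because $h_\alpha(a)\geq\rho(a)$ for $a\in B_\alpha$. Hence $c_\alpha:=\duality{\nu_\alpha,g_\alpha}>\theta$.

\begin{claim}
For each $\alpha<\kappa$, there are only finitely many $\beta<\alpha$ such that $V_\beta\cap V_\alpha\neq\emptyset$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $\beta<\alpha$ and $V_\beta$ meets $V_\alpha$, there are $a\in B_\alpha$ and $b\in B_\beta$ with $4d(a,b)<\rho(a)+\rho(b)$. By \eqref{eq:later} this gives $3d(a,b)<\rho(b)$. Suppose that the Claim fails. As $B_\alpha$ is finite, we find a single $a\in B_\alpha$, ordinals $\beta_1<\beta_2<\ldots<\alpha$ and points $b_n\in B_{\beta_n}$ such that $3d(a,b_n)<\rho(b_n)$ for all $n$. Using \eqref{eq:later} again,
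$$
\rho(b_{n+1})\leq d(b_{n+1},b_n)<\tfrac13\rho(b_{n+1})+\tfrac13\rho(b_n),
$$
so $\rho(b_{n+1})<\rho(b_n)/2$ and $\rho(b_n)\to0$. But $\rho(b_n)>3d(a,b_n)\geq3\rho(a)>0$ for all $n$, a contradiction.
\end{proof}

By the Claim and Theorem \ref{tm:free_set}, there is $I_0\subset\kappa$ of cardinality $\kappa$ such that the sets $V_\alpha$, $\alpha\in I_0$, are pairwise disjoint. Each of the finite sets $A_\alpha$ meets only finitely many of them. A second application of Theorem \ref{tm:free_set} thus yields $I\subset I_0$ of cardinality $\kappa$ such that $A_\alpha\cap V_\beta=\emptyset$ for all distinct $\alpha,\beta\in I$. In particular $\duality{\nu_\alpha,g_\beta}=0$ for such $\alpha$ and $\beta$.

By Lemma \ref{lm:disjoint}, the formula $R\mu=(\duality{\mu,g_\alpha}/c_\alpha)_{\alpha\in I}$ defines an operator $R\colon\lipfree{M}\to\ell_1(I)$ with $\norm{R}\leq8/\theta$. We have $R\nu_\alpha=e_\alpha$, hence $\norm{R\mu_\alpha-e_\alpha}\leq1/9$. Let $J\colon\ell_1(I)\to\lipfree{M}$ be the operator of norm at most $1$ given by $Je_\alpha=\mu_\alpha$. Then $\norm{RJ-\mathrm{Id}}\leq1/9$, so $RJ$ is invertible and $\norm{(RJ)^{-1}}\leq9/8$. The operator $T=(RJ)^{-1}R$ has the required properties.
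\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:subspaces}]
It suffices to verify the hypothesis of Proposition \ref{pr:l1} for $W=B_Y$ and $\theta=9/20$, and then to put $Je_\alpha=\mu_\alpha$. Suppose that $\dens N<\kappa$ and $\dist(\mu,\lipfree{N})\leq9/20$ for all $\mu\in B_Y$. Since $\dens\lipfree{N}<\kappa$, the ball $B_Y$ is covered by fewer than $\kappa$ balls of radius $19/40$. Pick a point of $B_Y$ in each of these balls that meets $B_Y$. We obtain a set $D\subset B_Y$ with $\abs{D}<\kappa$ such that every point of $B_Y$ is within distance $19/20$ of $D$. By Riesz's lemma, $\lspan D$ is dense in $Y$. This contradicts $\dens Y=\kappa$.
\end{proof}

Corollary 2.14 in \cite{ANPP} excludes several non-separable spaces from being subspaces of free spaces, among them weakly compactly generated spaces, spaces not containing $\ell_1$, and $\ell_\infty$. Theorem \ref{tm:subspaces} gives a general obstruction, which is decisive for $C(K)$ spaces.

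\begin{corollary}
\label{cr:lifting}
Let $X$ be a Banach space with no complemented copy of $\ell_1(\omega_1)$. The following are equivalent:
\begin{enumerate}[label={\upshape{(\roman*)}}]
\item $X$ has the Lipschitz lifting property.
\item $X$ is isomorphic to a subspace of a Lipschitz-free space.
\item $X$ is separable.
\end{enumerate}
In particular, for a compact Hausdorff space $K$, the space $C(K)$ embeds into a Lipschitz-free space if and only if $K$ is metrizable.
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear, (ii)$\Rightarrow$(iii) follows from Theorem \ref{tm:subspaces}, and (iii)$\Rightarrow$(i) is Theorem 3.1 in \cite{GK}. No $C(K)$ space contains a complemented copy of $\ell_1$, because $C(K)^*$ is weakly sequentially complete and so cannot contain $\ell_\infty$.
\end{proof}

In the same way, any property that passes to complemented subspaces and fails for $\ell_1(\omega_1)$ forces a subspace of a free space to be separable. Examples are Corson's property $(\mathcal{C})$ and being a G\^ateaux differentiability space. For the free spaces themselves, these two cases were noted in \cite{AGP}.

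\section{Open questions}

The seminorms $p_U$ detect where an element of $\lipfree{M}$ is supported, but they do not provide linear coordinates. Our method therefore says nothing about the Plichko property or about Markushevich bases, which are discussed in \cite{CCV,GMQ,HQ}. Either of these would yield a bounded linear injection into some $c_0(\Gamma)$.

\begin{question}
Is there, in ZFC, a Lipschitz-free space that admits no bounded linear injection into any $c_0(\Gamma)$?
\end{question}

If $\lipfree{M}$ has an equivalent LUR norm for which $\delta$ is an isometry, then the ball of that norm contains $B_{\lipfree{M}}$ and has all molecules on its boundary. So every molecule is a strongly exposed point of $B_{\lipfree{M}}$. By the characterization in \cite{GPR}, this means that \eqref{eq:concave} holds with a constant that depends on $p$ and $q$. Corollary \ref{cr:isometric} requires a uniform constant, and we have not closed this gap.

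\begin{question}
For which $M$ does $\lipfree{M}$ admit an equivalent LUR norm such that $\delta$ is an isometry?
\end{question}

Finally, Theorems \ref{tm:main} and \ref{tm:subspaces} give two necessary conditions for a non-separable Banach space to embed into a free space. We do not know of a condition that is both necessary and sufficient.

\begin{question}
Is there an intrinsic characterization of the Banach spaces that are isomorphic to subspaces of Lipschitz-free spaces?
\end{question}

\end{document}
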